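\documentclass[pra,aps]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\expt}[1]{\langle #1\rangle}

\begin{document}

\title{Quantum state transfer of superposed multi-photon states via pilot-assisted dynamic resonance in a fully quantum optomechanical system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study state transfer between two detuned optical cavities by phonon-induced dynamic resonance, treating the mirror between them quantum mechanically. A semiclassical analysis has predicted a fidelity of about 0.99 for a 100-photon Schr\"odinger cat state. We prove that the exact fidelity for the same parameters stays below 0.2 at all times, because the mirror records the photon number. We then propose a scheme in which a coherent pilot field in the orthogonal polarization drives the mirror and afterwards serves as a phase reference. We derive an explicit bound on its fidelity from the full master equation, including cavity loss, mechanical damping, and thermal noise. Every state with a finite photon-number variance can be transferred deterministically with a fidelity arbitrarily close to one, provided the optical coupling, the detuning, and the pilot are large enough. Neither ultrastrong optomechanical coupling nor resolved sidebands are required.
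\end{abstract}

\maketitle

\section{Introduction}

Moving an unknown state from one mode to another, or quantum state transfer (QST), is a basic operation of quantum networks~\cite{Cirac,Kimble}. Optomechanical systems can perform it between modes of different frequencies, since one mechanical oscillator can couple to several of them~\cite{RMP}. Double-swap and dark-mode protocols have been proposed~\cite{Wang,Tian}, and coherent wavelength conversion has been demonstrated~\cite{Hill,Andrews}. Recent work includes quantum modeling of adiabatic passage between mechanical modes~\cite{Hedgepeth} and optical--mechanical conversion close to the single-quantum level~\cite{Korsch}. These approaches use the linearized interaction.

A different route lets a movable mirror sweep two coupled cavities through an avoided crossing. With a prescribed mirror motion this is the photon shuttle~\cite{Heinrich,Miladinovic}, and light-driven shuttling has been observed with classical fields~\cite{Li}. Leu, Nguyen, and Lee~\cite{Leu} proposed that the state to be transferred should itself push the mirror, building on phonon-induced dynamic resonance~\cite{Lim}. They replaced the mirror coordinate by its average and predicted faithful transfer of large Fock, squeezed, and cat states. Their scheme needs a bright input, ultrastrong single-photon coupling, and resolved sidebands. They expected cavity--mirror entanglement to be a small correction, and left it, together with a full treatment of dissipation, for future work.

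A mirror that is moved by light also gains information about that light~\cite{Bose}. For a mechanically controlled beam splitter, this information is known to dephase the optical state unless the oscillator is prepared with a large coherent amplitude~\cite{Basiri}. In dynamic resonance the oscillator starts at rest and receives its whole amplitude from the input, so the size of the effect has to be determined.

In this work, we analyze dynamic resonance without a mean-field or adiabatic approximation. We first prove that radiation pressure carries the photons to the other cavity, with an explicit error bound for a damped thermal oscillator. We next show that their phase coherence is lost in the regime of Ref.~\cite{Leu}, so that the prediction made there for cat states does not hold. Finally, we restore the coherence with a pilot field in the orthogonal polarization. The resulting scheme accepts weak as well as bright inputs, and it removes the requirements of ultrastrong coupling and resolved sidebands.

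Sending a phase reference with a signal is an established idea. Our receiver is the measure-and-reorient decoder of Bartlett \emph{et al.}~\cite{BRST}, who found an error inversely proportional to the size of the reference for a qubit under group averaging. Co-propagating references are also used in continuous-variable communication~\cite{Elser,Qi}, and the symmetry behind them is that of a noiseless subsystem~\cite{KLV}. Here the reference also drives the transfer, and both the noise and the loss depend nonlinearly on the light. To our knowledge, the bounds derived below for this situation are new.

\section{System and its dynamics}\label{sec2}

We consider two cavities $j=1,2$ separated by a movable, partially transparent mirror of frequency $\omega_m$. Each cavity supports two polarizations $\sigma$, called signal and pilot, with identical parameters. In the rotating frame the Hamiltonian is ($\hbar=1$)
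\begin{equation}\label{H}
H=g\sum_\sigma\big(a_{1\sigma}^\dag a_{2\sigma}+a_{2\sigma}^\dag a_{1\sigma}\big)+W\Delta\hat n+\omega_m b^\dag b,
\qquad W=\delta-\kappa(b+b^\dag),
\end{equation}
where $\Delta\hat n$ is the photon number of cavity 1 minus that of cavity 2. The operator $W$ is half the detuning between the cavities. With an empty pilot, equation~(\ref{H}) is the model of Ref.~\cite{Leu}, whose $\delta\omega$ and $\kappa_0$ are our $\delta$ and $\kappa$. We write $\varepsilon=g/\delta$ and use the threshold photon number $n_{\rm thr}=\omega_m\delta/4\kappa^2$ of that work.

Damping and noise are described by
\begin{equation}\label{ME}
\dot\rho=-i[H,\rho]+2\gamma_c\sum_{j,\sigma}\mathcal D[a_{j\sigma}]\rho
+2\gamma_m(n_{\rm th}+1)\mathcal D[b]\rho+2\gamma_m n_{\rm th}\mathcal D[b^\dag]\rho ,
\end{equation}
with $\mathcal D[L]\rho=L\rho L^\dag-\{L^\dag L,\rho\}/2$. At $t=0$, cavity 2 is empty and the oscillator is in a thermal state with occupation $n_{\rm th}$.

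It is convenient to introduce the sweep rate $V$ and two constants,
\begin{equation}
V=i\kappa\omega_m(b^\dag-b),\qquad \mu=2\kappa^2\omega_m,\qquad x=\kappa\sqrt{2n_{\rm th}+1}.
\end{equation}
Then $[V,W]=i\mu$. The constant $\mu$ is the acceleration of $W$ caused by one photon, and $x$ is the initial spread of $W$. The Langevin equation of the oscillator has the exact solution
\begin{equation}\label{Wt}
W(t)=W_0(t)-\mu\int_0^tK(t-t')\Delta\hat n(t')\,dt',\qquad
K(t)=e^{-\gamma_mt}\,\frac{\sin\omega_mt}{\omega_m},
\end{equation}
where $W_0(t)$ is the free thermal motion, with mean $\delta$ and variance $x^2$. We keep $\Delta\hat n$ as an operator throughout.

\section{Phonon-induced dynamic resonance with a quantum oscillator}\label{sec3}

In this section, we determine how many photons reach cavity 2. Let cavity 1 initially contain $N\ge1$ photons of one polarization, and let $P(k|N)$ be the probability that cavity 2 contains $k$ photons at a readout time $\tau$. The mean fraction that fails to arrive is
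\begin{equation}
q(N)=\sum_kP(k|N)\,\frac{N-k}{N}.
\end{equation}

The photons accelerate the mirror toward the resonance $W=0$, tunnel, and then decelerate it. We compare this motion with a reference trajectory whose force is reversed at a chosen time $t_1$,
\begin{equation}\label{ref}
w(t)=\delta-A\int_0^tK(t-t')\,{\rm sgn}(t_1-t')\,dt',\qquad A=\mu N .
\end{equation}
We choose $0<t_1<\tau\le\pi/\omega_m$ such that
\begin{equation}\label{margins}
w_1:=w(t_1)>0,\qquad w_2:=-w(\tau)>0 .
\end{equation}
Thus the reference starts to brake before the resonance and still crosses it. For $\gamma_m=0$ such times exist whenever $N>n_{\rm thr}$: the unreversed trajectory then crosses zero with nonzero speed before $\pi/\omega_m$, and one takes $t_1$ just before and $\tau$ just after the crossing. We define
\begin{equation}\label{params}
a=\frac{g/2+x}{\min(w_1,w_2)},\qquad
\nu=\frac{A\tau+\omega_mx}{g^2},\qquad
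\chi=1+\tau\sqrt{\frac{2A}{w_2}} .
\end{equation}

Suppose that equation~(\ref{margins}) holds, $g\le\delta$, and $\nu\le1/10$. Then the solution of equation~(\ref{ME}) satisfies
\begin{equation}\label{qbound}
q(N)\le4\chi^2\ell,\qquad
\ell=a^2+2\nu+2\gamma_c\tau+\gamma_m\tau\Big(\frac{\delta}{g}+\frac{x^2}{g^2}\Big),
\end{equation}
as derived in Appendices~\ref{apA} and~\ref{apB}. The four terms of $\ell$ account for the residual mixing of the detuned cavities, nonadiabatic transitions, cavity loss, and mechanical dissipation. The photon number enters only through $A=2\kappa^2\omega_mN$, so a large $N$ can compensate for a small $\kappa$.

The constants in equation~(\ref{qbound}) are conservative. A sharp statement is available when the coupling is weak. The semiclassical equations of Ref.~\cite{Leu}, with damping, can be written as
\begin{equation}\label{sc}
i\dot{\bm\varphi}=\begin{pmatrix}w_{\rm sc}-i\gamma_c&g\\ g&-w_{\rm sc}-i\gamma_c\end{pmatrix}\bm\varphi,\qquad
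w_{\rm sc}(t)=\delta-A\int_0^tK(t-t')\big(|\varphi_1|^2-|\varphi_2|^2\big)(t')\,dt',
\end{equation}
with $\bm\varphi(0)=(1,0)^T$. Their transmittivity is $T_{21}=\varphi_2(\tau)$. If $\kappa\to0$ and $N\to\infty$ with $A$ and all other parameters fixed, then
\begin{equation}\label{mf}
\sum_kP(k|N)\Big(\frac kN-|T_{21}|^2\Big)^2=O(1/N).
\end{equation}
This is a mean-field limit of a kind familiar from Dicke models~\cite{Carollo}, and Appendix~\ref{apC} gives a short proof. Equations~(\ref{qbound}) and~(\ref{mf}) concern populations only. We turn to coherence next.

\section{Transfer of superposed multi-photon states}\label{sec4}

Let the signal mode of cavity 1 be prepared in $\ket\psi=\sum_n\psi_n\ket n$. We write $p_n=|\psi_n|^2$ and assume that this distribution has finite mean $\bar n$ and variance $\sigma_n^2$. The fidelity $F$ is the probability of finding the two signal modes in $\ket0\otimes\ket\psi$ after the receiver's phase correction. Our bounds depend only on $p_n$, and they hold unchanged if the input is entangled with an external system. We treat the scheme without a pilot (section~\ref{sec4.1}) and with a pilot (section~\ref{sec4.2}), and then give examples (section~\ref{sec4.3}).

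\subsection{Transfer fidelity without the pilot}\label{sec4.1}

We take the ideal conditions $\gamma_c=\gamma_m=n_{\rm th}=0$. The receiver may apply any fixed phase correction $\ket n\mapsto e^{-i\theta_n}\ket n$, which includes the moving target state of Ref.~\cite{Leu} and also any Kerr compensation.

Each photon number $n$ evolves separately and leaves the mirror on its own energy shell. These shells do not intersect, so the corresponding mirror states are nearly orthogonal. Let $p_{\max}=\max_np_n$, and let the occupied photon numbers differ by multiples of $d$. For all times and all phases $\theta_n$, Appendix~\ref{apD} gives
\begin{equation}\label{nogo}
F\le p_{\max}\left[1+\frac{\pi}{d}\,\frac{2\lambda\varrho+\lambda^2\omega_m}{\delta}\right],
\end{equation}
where
\begin{equation}
\lambda^2=\sum_np_n\Big(1+\frac{n}{4n_{\rm thr}}\Big)^2,\qquad
\varrho^2=\sum_np_n\big(4g^2n+2\kappa^2n^2\big).
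\end{equation}

For a narrow distribution, $2\lambda\varrho/\delta\approx(4+r)\sqrt{\bar n\varepsilon^2(1+\nu_0)}$, where $r=\bar n/n_{\rm thr}$ and $\nu_0=r\omega_m\delta/8g^2$ is the adiabatic parameter of Ref.~\cite{Leu}. The semiclassical infidelity is of order $\bar n\varepsilon^2$. At fixed $r$ and small $\nu_0$, making it small therefore pushes the bound~(\ref{nogo}) down to $p_{\max}$. This value is $O(\bar n^{-1/2})$ for coherent and cat states. Fock states, with $p_{\max}=1$, are unaffected.

\subsection{Transfer fidelity with the pilot}\label{sec4.2}

The mirror couples equally to the two polarizations. It can learn the total photon number, but not how that number is divided between them. We use this fact in the following scheme.
\begin{enumerate}
\item Prepare the pilot mode of cavity 1 in the coherent state $\ket{\sqrt M}$, alongside the signal.
\item Let the system evolve under equation~(\ref{ME}) for a time $\tau$, without external driving.
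\item Measure the pilot of cavity 2 by heterodyne detection. For the outcome $z$, apply the phase shift $e^{-i\hat n\arg z}$ to the signal of cavity 2.
\end{enumerate}
Every outcome is accepted. The receiver needs to know neither the input state nor the phase accumulated during the transfer.

The polarization symmetry reduces this scheme exactly to the problem of section~\ref{sec3}. On the sector with $N$ photons in total, the map from cavity 1 to cavity 2 is
\begin{equation}\label{channel}
\mathcal E_N=\sum_{k=0}^NP(k|N)\,\mathcal T_{N\to k},
\end{equation}
where $\mathcal T_{N\to k}$ discards $N-k$ photons at random and leaves the polarization state of the others intact. Coherences between different $N$ do not contribute after step 3.

Let $\mathcal I$ be any set of positive integers, let $q_*=\sup_{N\in\mathcal I}q(N)$, and let $P_{\rm out}$ be the probability that the initial total photon number lies outside $\mathcal I$. For all parameters of equation~(\ref{ME}), the fidelity obeys
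\begin{equation}\label{main}
1-F\le(\bar n+\sigma_n)\,q_*+\frac{2\sigma_n^2}{M}+P_{\rm out}.
\end{equation}
Equations~(\ref{channel}) and~(\ref{main}) are derived in Appendix~\ref{apE}. Together with equation~(\ref{qbound}), equation~(\ref{main}) is our main result. The dephasing behind equation~(\ref{nogo}), however strong, now costs at most $2\sigma_n^2/M$.

In the weak-coupling limit, $\kappa\to0$ and $M\to\infty$ with $A=\mu M$ fixed and $T_{21}\ne0$, the same appendix gives
\begin{equation}\label{limit}
\liminf F\ge\big|\bra\psi\,|T_{21}|^{\hat n}\ket\psi\big|^2 .
\end{equation}
The right-hand side is the moving-target fidelity of Ref.~\cite{Leu}. With the pilot it is attained in the full quantum model, and it extends to nonzero damping and temperature.

\subsection{Examples}\label{sec4.3}

We first consider the even cat state $\ket\psi\propto\ket\alpha+\ket{-\alpha}$ with the parameters of Ref.~\cite{Leu}: $\alpha=10$, $g=10^3\omega_m$, $\delta=10^5\omega_m$, and $n_{\rm thr}=20$. These give $\kappa^2=1250\,\omega_m^2$, $\lambda^2<5.08$, $\varrho^2<4.26\times10^8\omega_m^2$, and $d=2$. Stirling's formula gives $p_{\max}\le2/\sqrt{200\pi}<0.080$. Without the pilot, equation~(\ref{nogo}) yields
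\begin{equation}
F<0.080\Big(1+\frac\pi2\times0.931\Big)<0.2
\end{equation}
at every time, whereas the semiclassical value is about $0.99$. For the coherent state $\ket{\alpha=10}$, with $d=1$ and $p_{\max}<0.040$, the bound is $F<0.16$. With the pilot, equation~(\ref{limit}) recovers the semiclassical values for the same $g$, $\delta$, and $\omega_m$, with $M/n_{\rm thr}=5$, in the limit $\kappa\to0$.

Secondly, we fix arbitrary values of $\kappa>0$, $\omega_m>0$, $\gamma_c$, $\gamma_m$, and $n_{\rm th}$. For $\varepsilon\le1/10$ we choose
\begin{equation}\label{design}
g\ge\max\Big\{2x,\ \frac{2\omega_m}{\varepsilon^3},\ \frac{\gamma_c}{\varepsilon^5},\ \frac{\gamma_m}{\varepsilon^6}\Big\},\qquad
\delta=\frac g\varepsilon,\qquad
\tau=\frac1{\varepsilon^3g},\qquad
M=\frac{3\varepsilon^5g^3}{\kappa^2\omega_m},
\end{equation}
together with $t_1=\tau/2$ and $\mathcal I=\{N:|N-M|\le M/20\}$.

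For $N\in\mathcal I$ we have $5.7\delta\le A\tau^2\le6.3\delta$. Since $\omega_m\tau\le1/2$ and $\gamma_m\tau\le10^{-3}$, we also have $0.957t\le K(t)\le t$ for $t\le\tau$. Hence
\begin{equation}
w_1\ge\delta-\frac{A\tau^2}8\ge0.21\delta,\qquad
w_2\ge\frac{3\times0.957-1}{8}A\tau^2-\delta\ge0.33\delta .
\end{equation}
It follows that $a^2\le22.7\varepsilon^2$, $\nu\le6.33\varepsilon^2$, $\ell\le39\varepsilon^2$, and $\chi^2\le52$, so $q_*<10^4\varepsilon^2$. Bounding $P_{\rm out}$ by Chebyshev's inequality, we obtain
\begin{equation}\label{final}
1-F\le10^4(\bar n+\sigma_n)\varepsilon^2+\frac{2\sigma_n^2}{M}+\frac{400\,(M+\bar n^2+\sigma_n^2)}{M^2}.
\end{equation}
Because $M\ge24(\omega_m/\kappa)^2\varepsilon^{-4}$, the right-hand side tends to zero with $\varepsilon$.

Equation~(\ref{design}) restricts neither $\kappa/\omega_m$ nor $\gamma_c/\omega_m$. The pilot supplies the force that a weak coupling would not provide, and it can complete the transfer in a small fraction of a mechanical period. Without damping one may take $g=2\omega_m/\varepsilon^3$ for small $\varepsilon$. The infidelity then decreases at least as fast as $(\bar n+\sigma_n)\omega_m/(\kappa\sqrt M)$, up to a constant factor.

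Finally, equation~(\ref{channel}) also covers inputs with exactly $N$ photons shared between the polarizations, such as NOON states. They need no pilot measurement, and they arrive intact with probability $P(N|N)\ge1-Nq(N)$.

\section{Conclusion}

We have analyzed QST by phonon-induced dynamic resonance with a quantum mirror. The mechanism transfers photon populations as the semiclassical picture suggests, but it also measures the photon number. In the regime proposed earlier, this limits the fidelity of large coherent and cat states to $O(\bar n^{-1/2})$. A pilot in the orthogonal polarization removes the limitation. The fidelity can then be brought arbitrarily close to one for any single-photon coupling, temperature, and damping rates.

These results are statements about equation~(\ref{ME}). We have assumed identical parameters for the two polarizations, equal loss rates for the two cavities, and ideal preparation and readout. A real device also limits $\delta$, which must remain small compared with the free spectral range, and it limits the pilot power. The constant and the powers of $\varepsilon$ in equations~(\ref{design}) and~(\ref{final}) are sufficient rather than optimal, and we do not claim that present devices reach them. Sharpening them and quantifying the tolerance to birefringence remain open.

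\appendix

\section{Adiabatic following}\label{apA}

In Appendices~\ref{apA}--\ref{apC} only one polarization is occupied. We write $S_i={\bf a}^\dag\sigma_i{\bf a}$, with ${\bf a}=(a_1,a_2)^T$ and the Pauli matrices $\sigma_i$, so that $\Delta\hat n=S_z$. The total photon number obeys $\hat N\le N$, and $|O|$ denotes the operator norm on that subspace. We also use $\|O\|=\expt{O^\dag O}^{1/2}$ and $O_1\circ O_2=(O_1O_2+O_2O_1)/2$. A prime denotes a derivative with respect to $W$.

Define $\theta(W)\in(0,\pi)$ by $\cot\theta=W/g$, so that $\theta'=-\sin^2\theta/g$, and let $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. The eigenmodes of $H_{\rm opt}=gS_x+WS_z$ are $a_+=ca_1+sa_2$ and $a_-=-sa_1+ca_2$. The upper one has occupation
\begin{equation}
\hat n_+=\tfrac12\big(\hat N+\sin\theta\,S_x+\cos\theta\,S_z\big).
\end{equation}
For every real $y$ we have $ys(y)\le g/2$ and $-yc(y)\le g/2$. Hence, for $w>0$,
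\begin{equation}\label{elem}
w\,s(y)\le g/2+(w-y)_+,\qquad w\,c(y)\le g/2+(y+w)_+,
\end{equation}
where $(y)_+=\max(y,0)$. Our goal is to show that
\begin{equation}\label{adia}
1-\expt{\hat n_+}_t/N\le\ell\qquad(0\le t\le\tau).
\end{equation}

Consider the observable
\begin{equation}
\Lambda=\hat n_++V\circ G,\qquad G=-\frac{3\cos\theta\,\hat N+2\sin^3\theta\,S_y}{8g^2}.
\end{equation}
The $S_y$ term is the first superadiabatic correction~\cite{Berry}. The $\hat N$ term is added to give the remaining error a definite sign, in the manner of a Morawetz estimate~\cite{Morawetz}.

For an optical operator $O$ that depends on $W$, we have $i[H,O]=-V\circ O'+i[H_{\rm opt},O]$. Moreover,
\begin{equation}
i[H,V]=\mu S_z+\omega_m^2(W-\delta),\qquad [H_{\rm opt},\hat n_+]=0,\qquad
i[H_{\rm opt},G]=-\frac{\sin^2\theta}{2g}(\cos\theta\,S_x-\sin\theta\,S_z)=\hat n_+' .
\end{equation}
The terms $V\circ\hat n_+'$ therefore cancel in $i[H,\Lambda]$. Using $V\circ(V\circ G')=VG'V-\mu^2G'''/4$, we obtain
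\begin{equation}\label{comm}
i[H,\Lambda]=-VG'V+\frac{\mu^2}4G'''+\big[\mu S_z+\omega_m^2(W-\delta)\big]\circ G .
\end{equation}

Write $G=\sum_\pm G_\pm(\hat N\pm S_y)/2$, where the operators $(\hat N\pm S_y)/2$ are nonnegative. Then
\begin{equation}
G_\pm=-\frac{3\cos\theta\pm2\sin^3\theta}{8g^2},\qquad
G_\pm'=-\frac{3\sin^3\theta\,(1\mp\sin2\theta)}{8g^3}\le0 .
\end{equation}
Thus $-VG'V\ge0$, and this term can be dropped from a lower bound. No information about the position of the mirror is needed for this step.

The functions $G_\pm$ vary monotonically between $\pm3/(8g^2)$. Their derivatives $G_\pm'$ and $G_\pm''$ are trigonometric polynomials in $\theta$ of degrees 5 and 7. Bernstein's inequality, $\max|\partial_\theta f|\le n\max|f|$ for degree $n$, bounds the higher derivatives. We find
\begin{equation}
|G|,\ |WG'|\le\frac{3N}{8g^2},\qquad |G'|\le\frac{3N}{4g^3},\qquad |G''|\le\frac{15N}{4g^4},\qquad |G'''|\le\frac{105N}{4g^5}.
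\end{equation}
Direct differentiation gives $|\hat n_+'|\le N/2g$, $|W\hat n_+'|\le N/4$, and $|\hat n_+''|\le N/2g^2$, the last because $\sin^3\theta\sqrt{4-3\sin^2\theta}\le1$. Equation~(\ref{Wt}), its counterpart for $V$ with kernel $e^{-\gamma_mt}\cos\omega_mt$, and $|S_z|\le N$ imply
\begin{equation}
\|V\|,\ \omega_m\|W-\delta\|\le\omega_mx+A\tau=\nu g^2 .
\end{equation}

Cavity loss contributes $-2\gamma_c\Lambda$ to the adjoint master equation. On Weyl symbols, the mechanical dissipator acts as $-\gamma_m[(W-\delta)\partial_W+V\partial_V]+\gamma_mx^2(\partial_W^2+\omega_m^2\partial_V^2)$. Its contribution is therefore
\begin{equation}
-\gamma_m\big\{(W-\delta)\hat n_+'+V\circ[(W-\delta)G'+G]\big\}+\gamma_mx^2\big(\hat n_+''+V\circ G''\big).
\end{equation}
Collecting all terms and using $|\expt{V\circ O}|\le\|V\|\,|O|$, we get $d\expt\Lambda/dt\ge-2\gamma_c\expt\Lambda-NR$, where
\begin{equation}
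R=\frac{3A}{8g^2}+\frac{3\omega_m\nu}8+\frac{105\mu^2}{16g^5}
+\gamma_m\Big[\frac14+\frac\delta{2g}+\frac{3\nu}4\Big(1+\frac\delta g\Big)\Big]
+\frac{\gamma_mx^2}{g^2}\Big(\frac12+\frac{15\nu}4\Big).
\end{equation}

Initially $\expt{V\circ G}=0$, since the thermal Wigner function is even in $V$. Thus $\expt\Lambda_0=N(1-\expt{s^2}_0)$. Equation~(\ref{elem}) with $w=\delta\ge w_1$ gives $\expt{s^2}_0\le a^2$. Integrating the differential inequality and using $|\expt{V\circ G}|\le3N\nu/8$, we obtain
\begin{equation}
1-\expt{\hat n_+}_t/N\le a^2+2\gamma_c\tau+3\nu/8+R\tau .
\end{equation}
The condition $w_2>0$ implies $A\tau^2/2>\delta\ge g$, so $1/\tau\le\nu g/2$. Together with $\mu\tau\le\nu g^2$, this gives $\mu^2\tau/g^5\le\nu^3/2$. Since $\omega_m\tau\le\pi$, $\nu\le1/10$, and $g\le\delta$,
\begin{equation}
\frac{3\nu}8+R\tau\le\frac{3(2+\pi)}8\nu+\frac{105}{32}\nu^3+\gamma_m\tau\Big(\frac\delta g+\frac{x^2}{g^2}\Big).
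\end{equation}
The first two terms on the right sum to at most $2\nu$, which proves equation~(\ref{adia}).

\section{Passage through the resonance}\label{apB}

We first relate the eigenmodes to the cavities. From $a_2=sa_++ca_-$ we have $\|a_2\|\le\sqrt N\|s\|+\|a_-\|$. Equation~(\ref{adia}) states that $N-\expt{\hat N}+\|a_-\|^2\le N\ell$. Since $N-\expt{\hat n_1}=N-\expt{\hat N}+\|a_2\|^2$, the triangle inequality gives the first of the bounds
\begin{equation}\label{cav}
1-\frac{\expt{\hat n_1}}N\le\big(\sqrt\ell+\|s\|\big)^2,\qquad
1-\frac{\expt{\hat n_2}}N\le\big(\sqrt\ell+\|c\|\big)^2 .
\end{equation}
The second follows in the same way from $a_1=ca_+-sa_-$.

To bound $\|s\|$ and $\|c\|$, we compare the mirror with one driven by the number $f(t')=N\,{\rm sgn}(t_1-t')$ in place of $\Delta\hat n$. That mirror remains in a displaced thermal state, in which $W$ is distributed as $w(t)+x\zeta$ with $\zeta$ a standard normal variable.

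Let $\phi$ be a bounded Lipschitz function. Let $O_{t'}$ and $\Phi_{t'}$ be the operators $\phi(W)$ and $\phi'(W)$, evolved backward from $t$ to $t'$ under the driven, damped mirror dynamics. They act on the mirror alone. The evolution is positive and unital, so $\inf\phi'\le\Phi_{t'}\le\sup\phi'$. The dynamics is linear, and a shift of $V$ at time $t'$ changes $W(t)$ by $-K(t-t')$ times that shift. Hence $i[W,O_{t'}]=-\mu K(t-t')\Phi_{t'}$.

In the true state, $d\expt{O_{t'}}_{t'}/dt'=\expt{i[W,O_{t'}](\Delta\hat n-f)}_{t'}$. Integration gives the identity
\begin{equation}\label{duh}
\expt{\phi(W)}_t=\mathbb E\,\phi\big(w(t)+x\zeta\big)+\mu\int_0^tK(t-t')\,\big\langle\Phi_{t'}\,[f(t')-\Delta\hat n]\big\rangle_{t'}\,dt' .
\end{equation}
Here $K\ge0$ because $t\le\pi/\omega_m$, and $\Phi_{t'}$ commutes with $\Delta\hat n$.

For $t\le t_1$ we take $\phi=s^2$, which is decreasing. Since $N-\Delta\hat n\ge0$, the integral in equation~(\ref{duh}) is nonpositive. Equation~(\ref{elem}) and $w(t)\ge w_1$ then give $\|s\|\le a$. By equation~(\ref{cav}),
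\begin{equation}\label{before}
\expt{N-\Delta\hat n}_t\le2\big(N-\expt{\hat n_1}_t\big)\le2N(\sqrt\ell+a)^2\qquad(t\le t_1).
\end{equation}

At $t=\tau$ we take $\phi(y)=\min\{1,[g/2+(y+w_2)_+]^2/w_2^2\}$. It satisfies $\phi\ge c^2$ and $0\le\phi'\le2/w_2$. The first term in equation~(\ref{duh}) is at most $a^2$. Times $t'>t_1$ contribute a nonpositive amount, because $-N-\Delta\hat n\le0$. For $t'<t_1$ we use equation~(\ref{before}) and $\int_0^\tau K\,dt\le\tau^2/2$. This yields
\begin{equation}
\|c\|^2\le a^2+\frac{2A\tau^2}{w_2}(\sqrt\ell+a)^2 .
\end{equation}
Equation~(\ref{cav}) now gives $\sqrt{q(N)}\le\chi(\sqrt\ell+a)$. Since $a\le\sqrt\ell$, equation~(\ref{qbound}) follows.

\section{Weak-coupling limit}\label{apC}

Let ${\bf m}=\bm\varphi^\dag\bm\sigma\bm\varphi$ be the Bloch vector of equation~(\ref{sc}), so that $|{\bf m}|\le1$ and $\dot{\bf m}=2(g,0,w_{\rm sc})\times{\bf m}-2\gamma_c{\bf m}$. Put $\Delta{\bf S}={\bf S}-N{\bf m}$, $Y^2=\sum_i\expt{\Delta S_i^2}$, and $Z=\|W-w_{\rm sc}\|$. The Hamiltonian conserves ${\bf S}^2$ and gives $i[H,{\bf S}]=2(g,0,W)\times{\bf S}$. Including cavity loss, we obtain
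\begin{equation}
\frac{dY^2}{dt}=-4N\big\langle(W-w_{\rm sc})\,{\bf m}\cdot({\bf e}_z\times\Delta{\bf S})\big\rangle-4\gamma_cY^2+6\gamma_c\expt{\hat N}\le4NZY+6\gamma_cN .
\end{equation}
With $Y(0)^2=2N$, this implies $Y(t)\le\sqrt{N(2+6\gamma_c\tau)}+2N\int_0^tZ\,dt'$. Equation~(\ref{Wt}) gives $Z(t)\le x+\mu\tau\int_0^tY\,dt'$. By Gr\"onwall's inequality,
\begin{equation}\label{gron}
\frac{Y(\tau)}N\le\Big[\sqrt{\frac{2+6\gamma_c\tau}N}+2x\tau\Big]e^{2A\tau^3}.
\end{equation}
At fixed $A$ we have $x=O(N^{-1/2})$. The number $\hat N$ is binomially distributed with mean $Ne^{-2\gamma_c\tau}$. Since $\hat n_2=(\hat N-S_z)/2$ and $|\varphi_2|^2=(e^{-2\gamma_c\tau}-m_z)/2$, equation~(\ref{mf}) follows.

\section{Upper bound on the fidelity without the pilot}\label{apD}

The argument uses energy conservation to constrain a coherent operation, in the spirit of Ref.~\cite{Ozawa}. Let $\ket{\Psi_n(t)}=e^{-iHt}\ket{n,0}\ket0_m$, where the first ket lists the photon numbers of the two cavities. Let $\ket{\xi_n}=\langle0,n\ket{\Psi_n(t)}$ be the unnormalized mirror state after a complete transfer. Conservation of the photon number gives
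\begin{equation}\label{Fxi}
F=\Big\|\sum_np_ne^{-i\theta_n}\ket{\xi_n}\Big\|^2,\qquad\|\xi_n\|\le1,
\end{equation}
where $\|\cdot\|$ now denotes the norm of a vector.

The norm of $(H-n\delta)\ket{\Psi_n(t)}$ is conserved, and at $t=0$ it equals $\sqrt{g^2n+\kappa^2n^2}$. We project this vector onto $\ket{0,n}$. The hopping term contributes a vector of norm at most $g\sqrt n$, so
\begin{equation}\label{res}
(\omega_mb^\dag b-nB)\ket{\xi_n}=\ket{e_n},\qquad
\|e_n\|^2\le\big(\sqrt{g^2n+\kappa^2n^2}+g\sqrt n\big)^2\le4g^2n+2\kappa^2n^2,
\end{equation}
where $B=2\delta-\kappa(b+b^\dag)$.

Put $J=4n_{\rm thr}=\omega_m\delta/\kappa^2$ and $\tilde b=b-\delta/\kappa$. Then
\begin{equation}
Q:=\omega_mb^\dag b+JB=\omega_m\tilde b^\dag\tilde b+J\delta\ge J\delta ,
\end{equation}
and equation~(\ref{res}) becomes $[Q-(n+J)B]\ket{\xi_n}=\ket{e_n}$. Define $\lambda_n=1+n/J$ and $\ket{u_n}=(n+J)Q^{-1}\ket{\xi_n}$, so that $\|u_n\|\le\lambda_n/\delta$. Substituting these definitions gives
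\begin{equation}\label{ident}
(m-n)\langle\xi_m|\xi_n\rangle=\langle u_m|e_n\rangle-\langle e_m|u_n\rangle+\lambda_m\lambda_n\bra{\xi_m}J^2[Q^{-1},B]\ket{\xi_n}.
\end{equation}
The commutator equals $-\kappa\omega_mQ^{-1}(\tilde b-\tilde b^\dag)Q^{-1}$. The operator norms of $Q^{-1}$ and $\tilde bQ^{-1}$ are at most $1/J\delta$ and $\max_{k\ge0}\sqrt k/(\omega_mk+J\delta)\le1/(2\sqrt{\omega_mJ\delta})$, respectively. The norm of $J^2[Q^{-1},B]$ is therefore at most $\omega_m/\delta$.

We now use Hilbert's inequality~\cite{MV}. For integer indices that differ by multiples of $d$,
\begin{equation}
\Big|\sum_{m\ne n}\frac{\langle f_m|f'_n\rangle}{m-n}\Big|\le\frac\pi d\Big(\sum_m\|f_m\|^2\Big)^{1/2}\Big(\sum_n\|f'_n\|^2\Big)^{1/2}.
\end{equation}
This vector form follows from the scalar one by expanding in an orthonormal basis and applying the Cauchy--Schwarz inequality. We expand equation~(\ref{Fxi}) and apply the inequality to each of the three terms of equation~(\ref{ident}). The result is
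\begin{equation}
F\le\sum_np_n^2+\frac{2\pi}{d\,\delta}\Big(\sum_np_n^2\lambda_n^2\Big)^{1/2}\Big(\sum_np_n^2\|e_n\|^2\Big)^{1/2}+\frac{\pi\omega_m}{d\,\delta}\sum_np_n^2\lambda_n^2 .
\end{equation}
Using $p_n^2\le p_{\max}p_n$ gives equation~(\ref{nogo}).

\section{Lower bound on the fidelity with the pilot}\label{apE}

Equation~(\ref{ME}) is invariant under any $U(2)$ transformation of the polarization applied to both cavities. Let $\ket{N;{\bf u}}$ be the state of $N$ photons with the same polarization ${\bf u}$. For this input the orthogonal polarization stays empty. Invariance under an overall phase makes the state of cavity 2 diagonal in the photon number, so that state is $\sum_kP(k|N)\ket{k;{\bf u}}\bra{k;{\bf u}}$.

In this appendix, $\ket{n,m}$ lists the signal and pilot photon numbers of one cavity. The map $\mathcal T_{N\to k}$ has Kraus operators
\begin{equation}
E_l\ket{n,N-n}=\left[\binom nl\binom{N-n}{N-k-l}\Big/\binom Nk\right]^{1/2}\ket{n-l,\,k-n+l},
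\end{equation}
where $l$ is the number of signal photons discarded. The binomial expansion of $\ket{N;{\bf u}}$ shows that
\begin{equation}
E_l\ket{N;{\bf u}}=\binom{N-k}{l}^{1/2}u_{\rm sig}^l\,u_{\rm pil}^{N-k-l}\ket{k;{\bf u}} .
\end{equation}
Hence the two sides of equation~(\ref{channel}) agree on every projector $\ket{N;{\bf u}}\bra{N;{\bf u}}$. These projectors span all operators on the $N$-photon sector, because the polynomial $\bra{N;{\bf u}}O\ket{N;{\bf u}}$ vanishes identically only for $O=0$. This proves equation~(\ref{channel}).

Integrating over the heterodyne outcome, step 3 acts as
\begin{equation}
\ket{n,m}\bra{n',m'}\mapsto\delta_{n+m,\,n'+m'}\,C_{m,m'}\ket n\bra{n'},\qquad
C_{m,m'}=\frac{\Gamma\big(\frac{m+m'}2+1\big)}{\sqrt{m!\,m'!}} .
\end{equation}
By phase invariance, an input coherence between $N$ and $N'$ photons produces only output coherences with $k-k'=N-N'$. Step 3 therefore removes all contributions with $N\ne N'$.

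Every Kraus operator contributes a nonnegative amount to $F$, and we keep only $l=0$. In these terms cavity 2 receives all signal photons, so the signal mode of cavity 1 is empty, as the definition of $F$ requires. Let $y_m=(e^{-M}M^m/m!)^{1/2}$ be the pilot amplitudes, with $y_m=0$ for $m<0$. Then
\begin{equation}\label{Fsum}
F\ge\sum_{n,n'}p_np_{n'}\sum_Ny_{N-n}\,y_{N-n'}\sum_kP(k|N)\,h_nh_{n'}\,C_{k-n,k-n'},
\qquad h_n^2=\prod_{i=0}^{n-1}\frac{k-i}{N-i},
\end{equation}
with $h_n=0$ for $n>k$. All terms in this sum are nonnegative.

Take $n\ge n'$ and write $\Delta=n-n'$. The number $h_n^2$ is the probability that $n$ marked photons all survive. Thus $h_{n'}\ge h_n$ and $h_n^2\ge1-n(N-k)/N$. For $1\le n\le k$, the last factor of the product gives $h_n^2\le(k-n+1)/(N-n+1)$. Since $d^2\ln\Gamma(y)/dy^2\le2/y$ for $y\ge1$, we also have
\begin{equation}\label{Cb}
1-C_{k-n,k-n'}\le-\ln C_{k-n,k-n'}\le\frac{\Delta^2}{4(k-n+1)} .
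\end{equation}
Combining these estimates and averaging over $k$, we obtain
\begin{equation}\label{pair}
\sum_kP(k|N)\,h_nh_{n'}C_{k-n,k-n'}\ge1-n\,q(N)-\frac{\Delta^2}{4(N-n+1)} .
\end{equation}

It remains to sum over $N$. Jensen's inequality gives
\begin{equation}
\sum_my_my_{m+1}=\sum_my_m^2\sqrt{\frac M{m+1}}\ge\sqrt{\frac M{M+1}}\ge1-\frac1{2M}.
\end{equation}
The distance in $\ell^2$ between the sequence $y_m$ and its shift by $\Delta$ is at most $\Delta$ times the distance for a unit shift. This gives the first of the estimates
\begin{equation}\label{sums}
1-\frac{\Delta^2}{2M}\le\sum_my_my_{m+\Delta}\le1,\qquad
\sum_{m\ge0}\frac{y_my_{m+\Delta}}{m+1}\le\Big[\sum_{m\ge0}\frac{2y_m^2}{(m+1)(m+2)}\Big]^{1/2}\le\frac{\sqrt2}M .
\end{equation}
The second uses the Cauchy--Schwarz inequality.

We restrict equation~(\ref{Fsum}) to $N\in\mathcal I$ and insert equation~(\ref{pair}). Since $y_{N-n}y_{N-n'}\le(y_{N-n}^2+y_{N-n'}^2)/2$, the omitted weight, averaged over $n$ and $n'$, is at most $P_{\rm out}$. Therefore
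\begin{equation}
1-F\le\sum_{n,n'}p_np_{n'}\Big[q_*\max(n,n')+\Big(\frac12+\frac{\sqrt2}4\Big)\frac{(n-n')^2}M\Big]+P_{\rm out}.
\end{equation}
The average of $(n-n')^2$ is $2\sigma_n^2$, and that of $\max(n,n')$ is at most $\bar n+\sigma_n/\sqrt2$. This proves equation~(\ref{main}).

For the weak-coupling limit, fix $n$ and $n'$. By equation~(\ref{sums}), the weights $y_{N-n}y_{N-n'}$ have total mass tending to one, and they concentrate at $N/M=1$. The estimate~(\ref{gron}) is locally uniform in $A$, and $T_{21}$ is continuous in $A$. Hence $k/N\to|T_{21}|^2$ in probability. It follows that $h_nh_{n'}\to|T_{21}|^{n+n'}$ and, by equation~(\ref{Cb}), $C_{k-n,k-n'}\to1$. Fatou's lemma applied to equation~(\ref{Fsum}) gives $\liminf F\ge(\sum_np_n|T_{21}|^n)^2$, which is equation~(\ref{limit}).

\begin{thebibliography}{99}
\bibitem{Cirac} J. I. Cirac, P. Zoller, H. J. Kimble, and H. Mabuchi, Phys. Rev. Lett. \textbf{78}, 3221 (1997).
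\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{RMP} M. Aspelmeyer, T. J. Kippenberg, and F. Marquardt, Rev. Mod. Phys. \textbf{86}, 1391 (2014).
\bibitem{Wang} Y.-D. Wang and A. A. Clerk, Phys. Rev. Lett. \textbf{108}, 153603 (2012).
\bibitem{Tian} L. Tian, Phys. Rev. Lett. \textbf{108}, 153604 (2012).
\bibitem{Hill} J. T. Hill, A. H. Safavi-Naeini, J. Chan, and O. Painter, Nat. Commun. \textbf{3}, 1196 (2012).
\bibitem{Andrews} R. W. Andrews \emph{et al.}, Nat. Phys. \textbf{10}, 321 (2014).
\bibitem{Hedgepeth} I. Hedgepeth, Y. Zhan, V. Fedoseev, and D. Bouwmeester, ``Modeling quantum optomechanical STIRAP,'' arXiv:2603.28692.
\bibitem{Korsch} A. R. Korsch \emph{et al.}, ``Efficient conversion of optical to mechanical states close to the single-quantum level,'' arXiv:2609.04150.
\bibitem{Heinrich} G. Heinrich, J. G. E. Harris, and F. Marquardt, Phys. Rev. A \textbf{81}, 011801(R) (2010).
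\bibitem{Miladinovic} N. Miladinovic, F. Hasan, N. Chisholm, I. E. Linnington, E. A. Hinds, and D. H. J. O'Dell, Phys. Rev. A \textbf{84}, 043822 (2011).
\bibitem{Li} H. Li and M. Li, ``Optomechanical photon shuttling between photonic cavities,'' arXiv:1409.1203.
\bibitem{Leu} X. Leu, X.-H. T. Nguyen, and J. Lee, ``Quantum state transfer of superposed multi-photon states via phonon-induced dynamic resonance in an optomechanical system,'' arXiv:2501.01647.
\bibitem{Lim} J. Lim, M. Tame, K. H. Yee, J.-S. Lee, and J. Lee, New J. Phys. \textbf{16}, 053018 (2014).
\bibitem{Bose} S. Bose, K. Jacobs, and P. L. Knight, Phys. Rev. A \textbf{56}, 4175 (1997).
\bibitem{Basiri} S. Basiri-Esfahani, C. R. Myers, J. Combes, and G. J. Milburn, ``Quantum and classical control of single photon states via a mechanical resonator,'' arXiv:1603.08613.
\bibitem{BRST} S. D. Bartlett, T. Rudolph, R. W. Spekkens, and P. S. Turner, ``Quantum communication using a bounded-size quantum reference frame,'' arXiv:0812.5040.
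\bibitem{Elser} D. Elser \emph{et al.}, New J. Phys. \textbf{11}, 045014 (2009).
\bibitem{Qi} B. Qi, P. Lougovski, R. Pooser, W. Grice, and M. Bobrek, Phys. Rev. X \textbf{5}, 041009 (2015).
\bibitem{KLV} E. Knill, R. Laflamme, and L. Viola, Phys. Rev. Lett. \textbf{84}, 2525 (2000).
\bibitem{Carollo} F. Carollo and I. Lesanovsky, Phys. Rev. Lett. \textbf{126}, 230601 (2021).
\bibitem{Berry} M. V. Berry, Proc. R. Soc. Lond. A \textbf{414}, 31 (1987).
\bibitem{Morawetz} C. S. Morawetz, Proc. R. Soc. Lond. A \textbf{306}, 291 (1968).
\bibitem{Ozawa} M. Ozawa, Phys. Rev. Lett. \textbf{89}, 057902 (2002).
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) \textbf{8}, 73 (1974).
\end{thebibliography}

\end{document}
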